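# Optimal Recovery of a Planted Spanning Tree of Known Shape

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the recovery of a spanning tree $M^*$ hidden in a randomly weighted complete graph when the isomorphism class of the tree is known. Planted edges have weights with law $P$, and all other edges have weights with law $Q_n$, where $nQ_n\to\lambda Q$. We determine the information-theoretic limits for the Hamiltonian path and, under a mild degree condition, for every sequence of trees whose local weak limit has one end. The conditional entropy per vertex converges to a Bethe variational formula that depends on the tree only through its fringe distribution. For all but countably many $\lambda$, the maximizing fixed points give the optimal overlap. Each shape has a sharp threshold for almost exact recovery. For a uniformly random tree whose shape is revealed, we show that this threshold is positive and finite, so knowing the shape creates a phase transition.

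## 1 Introduction

Planted problems ask how much of a hidden structure can be read from a random graph that contains it. For sparse spanning structures the answer is often a nontrivial fraction, and the aim is to compute it. The best understood case is the planted matching, for which the overlap of the maximum-likelihood estimator [15] and the threshold for almost exact recovery [7, 18] are known; see [10] for $k$-factors. Moharrami, Moore and Xu [16] computed the overlap of the minimum spanning tree (MST) with a planted uniform tree or Hamiltonian path. They found no phase transition, and they asked for the information-theoretically optimal overlap.

The local weak convergence method of [15, 16] analyzes one estimator at a time. The optimal overlap is instead a property of the posterior distribution, for which the cavity method predicts a Bethe formula. That formula has been proved by interpolation for models satisfying a convexity condition [6]. Without convexity, Dominguez and Mourrat obtained a one-sided bound [8] and a representation by some critical point [9] for the two-community block model. A planted tree adds two obstacles. Its constraints are hard, and being isomorphic to a given tree is not a local constraint.

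In this paper we solve the problem for trees of known shape. The Hamiltonian path model of [16] is the case of a single shape.

**Definition 1 (Planted spanning tree of known shape).**

**Given:** A tree $T_n$ on $n$ vertices, and distributions $P$ on $[0,\infty)$ and $Q_n$ on $[0,\infty]$.

**Observation:** The weighted complete graph $G$. Here $M^*=\pi(T_n)$ for a uniformly random permutation $\pi$, and the weights are independent, with law $P$ on $M^*$ and $Q_n$ elsewhere.

**Goal:** Recover the edge set $M^*$ from $G$ and $T_n$.

We assume that $P$ has finite mean and that $nQ_n([j,j+1))\le C$ for all integers $j\ge0$. We also assume that $nQ_n\to\lambda Q$ in total variation on bounded intervals, where $Q$ is a nonzero measure and $\lambda>0$ is the noise level. There are two standard examples.

- **Exponential model:** $P$ and $Q_n$ are exponential with means $1$ and $n/\lambda$.
- **Bernoulli model:** $P=Q=\delta_0$, and weight $\infty$ means that the edge is absent. Thus $G=M^*\cup G(n,\lambda/n)$.

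We assume that the trees satisfy one of the following.

- **One-ended limit:** $T_n$ converges locally weakly to an infinite tree with one end, and $d\log d$ is uniformly integrable, where $d$ is the degree of a uniform vertex.
- **Hamiltonian path:** $T_n$ is a path.

The first class includes complete $D$-ary trees, and typical uniform labelled trees and random recursive trees [3, 11]. Its *fringe distribution* is the law of the finite subtree that contains the root of the limit tree after the first edge towards the end is deleted.

We measure recovery by
$$
\mathrm{err}_n=\min_{\hat M}\frac{\mathbb E|\hat M\triangle M^*|}{n-1},\qquad 
\mathrm{overlap}_n=\max_{\hat M:\ \mathbb E|\hat M|\le n-1}\frac{\mathbb E|\hat M\cap M^*|}{n-1},
$$
where $\hat M$ ranges over all randomized estimators that output a set of edges. We find the limits of both quantities and of the conditional entropy of $M^*$. We also show that a uniform tree of known shape can be recovered almost exactly at small positive noise. This fails when the shape is unknown, because a leaf with a second light edge can then be attached through either edge.

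Among related works, Chen, Dhara and Lonkar [5] compute the overlap of a randomized MST in the Bernoulli model, and they too find no transition. Hou and Liu [12] locate recovery thresholds for general sparse families on the logarithmic scale, which does not distinguish constant values of $\lambda$. Non-spanning planted trees are studied in [14], and detection is studied in [1].

## 2 Asymptotic Entropy and Optimal Overlap

The answer is expressed through fixed-point equations for a forest that approximates $T_n$. Logarithms are natural, and $h_2$ is the binary entropy.

**The forest.** Fix a large integer $L$. Root $T_n$ at a centroid, and let $T_v$ be the subtree formed by $v$ and its descendants. Let $R_L$ be the subtree formed by the vertices with $|T_v|>L$ and their children. Deleting the edges of $R_L$ leaves a forest $F_L$ whose components have at most $L$ vertices and are rooted at the vertices of $R_L$. For the path, we instead obtain $F_L$ by cutting $T_n$ into consecutive blocks of $L$ vertices, each rooted at its first vertex.

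The *type* $\tau(v)$ is the isomorphism class of the subtree of $F_L$ below $v$. The frequencies of the component types converge as $n\to\infty$, and the limiting density $\rho_L$ of roots tends to $0$ as $L\to\infty$. In the one-ended case these frequencies are determined by the fringe distribution, since the number of non-root vertices of each type is a linear combination of fringe counts.

**Stars.** Give each vertex $v$ the following colored half-edges, listed in uniformly random order:

- one of color $(\tau(v),\uparrow)$, unless $v$ is a root;
- one of color $(\tau(c),\downarrow)$ for each child $c$;
- an independent $\mathrm{Poisson}(\lambda Q([0,L)))$ number of color $0$.

The *label* of $v$ records its number of half-edges, whether it is a root, and its type if it is. For the path, it also records whether $v$ ends its block. A *star* is the label and color list of a uniform vertex, in the limit $n\to\infty$.

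Let $\bar d$ be the mean number of half-edges, and let $p(a)$ be the proportion with color $a$. We keep only colors with $p(a)>0$. The involution $a\mapsto\bar a$ reverses arrows and fixes $0$. The weight law $\kappa_a$ is $P$ for $a\ne0$, and $\kappa_0$ is $Q$ conditioned on $[0,L)$.

**Channels.** A *channel* is a noisy observation of a color $a\sim p$. We identify it with the law of the resulting posterior, a measure on the simplex with mean $p$. Channels then form a compact convex set. We write $\alpha\preceq\beta$ if $\alpha$ is a degraded version of $\beta$, and $\bot$ for the trivial channel. With all observations conditionally independent, define the following.

- $h(\alpha,\beta)$ is the entropy of $a$ given an $\alpha$-observation and a $\beta$-observation.
- $\tilde\nu$ is the channel that outputs a $\nu$-observation of $\bar a$ and a weight drawn from $\kappa_a$. We set $b(\nu,\nu')=h(\nu,\tilde\nu')$, which is bilinear and symmetric.
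- $V(\alpha)$ is the entropy of the colors of a star given its label and an $\alpha$-observation of each half-edge.
- $\Gamma(\alpha)$ is the channel that observes a typical half-edge through the label of its star and $\alpha$-observations of the other half-edges of that star.

The fixed-point equation and the Bethe entropy are
$$
\nu=\Gamma(\tilde\nu),\qquad B(\nu)=V(\tilde\nu)-\tfrac{\bar d}{2}\,b(\nu,\nu). \tag{1}
$$
Let $s_L(\lambda)$ be the maximum of $B$ over the fixed points.

**Theorem 1 (Entropy).** *For every $\lambda>0$,*
$$
\lim_{n\to\infty}\frac1nH(M^*\mid G)=s(\lambda):=\lim_{L\to\infty}s_L(\lambda).
$$
*The functions $s$ and $s_L$ are nondecreasing and convex in $\log\lambda$.*

Let $m_e=\mathbb P(e\in M^*\mid G)$. For a channel $\nu$, consider the posterior probability that $a\ne0$ given a $\nu$-observation and a $\tilde\nu$-observation. Let $\Lambda(\nu)$ be its law conditioned on $a\neq0$.

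**Theorem 2 (Optimal overlap).** *Suppose that $s$ and all the $s_L$ are differentiable at $\lambda$, which holds outside a countable set. For a uniformly chosen planted edge $e$, the law of $m_e$ converges to $\Lambda=\lim_{L\to\infty}\Lambda(\nu_L)$. Here $\nu_L$ is a fixed point maximizing $B$, with ties broken as in Step 3 below. Consequently,*
$$
\mathrm{err}_n\to\int\min\Big\{1,\frac{1-m}{m}\Big\}\,\Lambda(dm),\qquad
\mathrm{overlap}_n\to\inf_{0<x\le1}\Big\{x+\int\Big(1-\frac xm\Big)_+\Lambda(dm)\Big\}.
$$

In particular, two one-ended sequences with the same fringe distribution are equally hard to recover.

**Theorem 3 (Phase transition).** *Let $\lambda_c=\sup\{\lambda:s(\lambda)=0\}$, with $\sup\emptyset=0$.*

1. *If $\lambda<\lambda_c$, then $\mathrm{err}_n\to0$. If $\lambda>\lambda_c$, then $\liminf\mathrm{err}_n>0$.*
2. *Let $T_n$ be a uniformly random labelled tree, known to the observer. Then $0<\lambda_c<\infty$ in both the exponential and the Bernoulli model.*

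The second part rests on a rigidity property of random trees, proved in Appendix D.

## 3 Proof of the Asymptotic Entropy and Optimal Overlap

The proof has three steps.

1. **Reduction to a planted forest:** a small amount of side information turns the global constraint into local ones.
2. **Entropy of the planted forest:** we prove the Bethe formula for the resulting model, with no convexity condition.
3. **Posterior probability of an edge:** we recover the law of $m_e$ from derivatives of the entropy.

### Step 1: Reduction to a Planted Forest

**Lemma 1.** *If $A\subset M^*$ is a random set with $\mathbb E|A|\le\varepsilon n$, then $H(A\mid G)\le c(\varepsilon)n$, where $c(\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* Let $P_j=P([j,j+1))$. On average, at most $(C+1)n$ edges have weight in $[j,j+1)$. Let $a_jn$ be the expected number of these in $A$, so that $a_j\le\min(P_j,\varepsilon)$. Subadditivity and Jensen's inequality give
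$$
H(A\mid G)\le n\sum_ja_j\log\frac{e(C+1)}{a_j}.
$$
Since $P$ has finite mean, $\sum_jP_j\log(1/P_j)<\infty$. The claim follows by dominated convergence. ∎

Let $Y_L$ consist of the planted edges of weight at least $L$ and the restriction of $\pi$ to $R_L$. For the path, replace the latter by the oriented images of the cut edges.

Since $R_L$ is connected, $\pi|_{R_L}$ is determined by the image of its edge set, the image of the root, and an ordering of the children of each vertex with $|T_v|>L$. The orderings cost at most $\sum_{v:|T_v|>L}d_v\log d_v$ nats. Lemma 1 and uniform integrability therefore give
$$
0\le H(M^*\mid G)-H(M^*\mid G,Y_L)\le(\varepsilon_L+o(1))n,\qquad \varepsilon_L\to0. \tag{2}
$$
The same holds for the path, where the orientations cost $O(n/L)$.

Given $Y_L$, unplanted edges of weight at least $L$ can be discarded. What remains is the following *forest model*. We plant a uniformly relabelled copy $F$ of $F_L$, add each other edge with probability $\lambda Q([0,L))/n$, and draw the weights from $\kappa$. The observer sees the graph, the weights and the labels.

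There are two discrepancies, and each changes the entropy by $o(n)$. First, $nQ_n$ only converges to $\lambda Q$. This affects $o(n)$ of the $O(n)$ edges, and these can be revealed. Second, for the path, $Y_L$ also tells us how the ends of the $q\approx n/L$ blocks are joined. This joining takes at most $q\cdot q!$ values and, given $F$, is uniform on at least $(q-1)!$ of them. It thus carries $O(\log n)$ information about $F$.

### Step 2: Entropy of the Planted Forest

**Proposition 1.** *In the forest model, with arbitrary weight laws for planted and unplanted edges, the conditional entropy of $F$ divided by $n$ converges to $\max\{B(\nu):\nu=\Gamma(\tilde\nu)\}$.*

The proof is in Appendices A–C. Together with (2), it shows that all limit points of $H(M^*\mid G)/n$ lie in $[s_L,s_L+\varepsilon_L]$. This proves the limit in Theorem 1.

### Step 3: Posterior Probability of an Edge

Since $P$ has finite mean, with high probability no planted weight exceeds $n/(2C)$. Replacing larger unplanted weights by $\infty$ thus changes the posterior by $o(1)$ in total variation, and we may assume $Q_n([0,\infty))\le2/3$. For $u\le1/3$, let $G^u$ be the model in which $Q_n$ is multiplied by $e^u$ on $[0,\infty)$, with the remaining mass at $\infty$. Put $H_n(u)=H(M^*\mid G^u)$.

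A *test of strength $z$* flags an unplanted edge with probability $z$ and never flags a planted one. For an edge with posterior probability $m$, it yields information
$$
j_z(m)=h_2(z(1-m))-(1-m)h_2(z)=z\psi(m)+m\sum_{k\ge2}z^k\,\frac{(1-m)+\dots+(1-m)^{k-1}}{k(k-1)}, \tag{3}
$$
where $\psi(m)=-(1-m)\log(1-m)$. Both $j_z$ and $\psi$ are concave, and $\psi''\le-1$.

Testing every edge of $G^u$ with strength $1-e^{-\delta}$ is equivalent to observing $G^{u-\delta}$. Hence
$$
H_n'(u)=\mathbb E\sum_e\psi(m_e), \tag{4}
$$
with $m_e$ computed from $G^u$. This is nonnegative and, by Jensen's inequality, nondecreasing in $u$. The same argument applies given $Y_L$, which completes the proof of Theorem 1.

**Lemma 2.** *Let $s$ be differentiable at $\lambda$. Let $Y$ be side information with $I(M^*;Y\mid G)\le\varepsilon n$, and let $m_e^Y=\mathbb P(e\in M^*\mid G,Y)$. For a uniform planted edge $e$, $\limsup_n\mathbb E|m_e^Y-m_e|\to0$ as $\varepsilon\to0$. The same holds with $(G,Y_L)$ in place of $G$ if $s_L$ is differentiable at $\lambda$.*

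*Proof.* The tests are independent of $Y$ given $(M^*,G)$, so observing them cannot increase the information in $Y$. Convexity and (4), applied with and without $Y$, give
$$
\mathbb E\sum_e\psi(m_e^Y)\ge\frac{H_n(0)-H_n(-\delta)-\varepsilon n}{\delta},\qquad 
\mathbb E\sum_e\psi(m_e)\le\frac{H_n(\delta)-H_n(0)}{\delta}.
$$
Since $\psi''\le-1$,
$$
\limsup_n\frac1{2n}\mathbb E\sum_e(m_e^Y-m_e)^2\le\frac{s(\lambda e^\delta)-2s(\lambda)+s(\lambda e^{-\delta})+\varepsilon}{\delta}.
$$
Take $\delta=\sqrt\varepsilon$. Finally, $\mathbb E\sum_{e\in M^*}|m^Y_e-m_e|=\mathbb E\sum_em_e^Y|m^Y_e-m_e|$, and the Cauchy–Schwarz inequality applies because $\sum_e(m_e^Y)^2\le n$. ∎

*Proof of Theorem 2.* Fix $L$ and condition on $Y_L$. We use the strengths $z_i=2^{-i}$ for $i\ge1$. We also write $z=*$ for a revealed random strength equal to $z_i$ with probability $2^{-i}$. The functions $j_{z_i}(m)/m$ are continuous on $[0,1]$. By (3), their integrals determine all moments of a probability measure on $[0,1]$.

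Test each edge independently with probability $r$ and strength $z$. This only changes the weight laws, so by Proposition 1 the entropy per vertex has a limit $\hat s(r)$. Let $J_n(r)=n^{-1}\mathbb E\sum_ej_z(m_e)$, where $m_e$ is now computed given $G$, $Y_L$ and the tests.

Differentiating in $r$ and using concavity of $j_z$ shows that the tests reduce the entropy per vertex by an amount between $rJ_n(r)$ and $rJ_n(0)=O(r)$. By Lemma 2, $\limsup_n|J_n(r)-J_n(0)|\to0$ as $r\to0$. Therefore
$$
J_n(0)\to J(z):=\lim_{r\downarrow0}\frac{\hat s(0)-\hat s(r)}{r}.
$$
Since $J_n(0)$ is asymptotic to the mean of $j_z(m_e)/m_e$ at a uniform planted edge, the law of $m_e$ at that edge converges. Call the limit $\Lambda_L$.

To identify $\Lambda_L$, put $J(\nu;z)=(1-\rho_L)\int j_z(m)m^{-1}\Lambda(\nu)(dm)$. Let $B_r$ be the Bethe entropy with tests. By (6) in Appendix A, $\partial_rB_r(\nu)=-J(\nu;z)$ whenever $\nu$ is a fixed point at rate $r$.

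If $\nu$ is a maximizer at rate $0$, Lemma 3 in Appendix A gives $\hat s(r)\ge B_r(\nu)$. Hence $J(\nu;z)\ge J(z)$ for every $z$.

Conversely, take $z=*$ and let $\nu^r$ be a maximizer at rate $r$. Lemma 3 gives
$$
\hat s(0)\ge B_0(\nu^r)=\hat s(r)+rJ(\nu^r;*)+O(r^2).
$$
Any limit point of $\nu^r$ as $r\to0$ is thus a maximizer at rate $0$ with $J(\nu;*)\le J(*)$.

We break ties by letting $\nu_L$ minimize $J(\cdot\,;*)$ among the maximizers. The two inequalities force $J(\nu_L;z_i)=J(z_i)$ for all $i$. Hence $\Lambda_L=(1-\rho_L)\Lambda(\nu_L)+\rho_L\delta_1$.

Now apply Lemma 2 with $Y=Y_L$, using (2). It shows that $\Lambda_L$ converges as $L\to\infty$, and that its limit is the limiting law of $m_e$ without side information. The two formulas follow from
$$
(n-1)\,\mathrm{err}_n=\mathbb E\sum_e\min(m_e,1-m_e),\qquad 
\mathrm{overlap}_n=\inf_{0<x\le 1}\Big\{x+\frac{\mathbb E\sum_e(m_e-x)_+}{n-1}\Big\}.
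$$
The second identity is Lagrange duality. ∎

*Proof of Theorem 3(1).* If $\lambda<\lambda_c$, then $s$ vanishes near $\lambda$. Convexity, (4) and $\psi(m)\ge m(1-m)$ give $\mathrm{err}_n\to0$.

Conversely, suppose $\mathrm{err}_n\to0$ along a subsequence. The set $\hat M=\{e:m_e>1/2\}$ has at most $2n$ edges, so $H(\hat M\setminus M^*\mid G)=o(n)$. Lemma 1 gives $H(M^*\setminus\hat M\mid G)=o(n)$. Hence $s(\lambda)=0$. ∎

## 4 Conclusions and Open Problems

We have determined the conditional entropy, the optimal overlap and the threshold for almost exact recovery of a planted tree of known shape. For the uniform tree, revealing the shape makes that threshold positive.

Our results do not cover two-ended limits other than the path, such as caterpillars with an aperiodic pattern of leaves. There the long spine cannot be revealed cheaply. The optimal estimators are not known to be efficient, and a gap between the least and the maximizing fixed points of (1) would suggest a hard phase. We also have not evaluated $\lambda_c$ for the uniform tree, nor decided whether its overlap jumps there.

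## References

[1] L. Addario-Berry, O. Angel, G. Lugosi, M. Z. Rácz, T. Schramm. The statistical threshold for planted matchings and spanning trees. arXiv:2602.07669.

[2] M. Aizenman, R. Sims, S. Starr. Extended variational principle for the Sherrington–Kirkpatrick spin-glass model. *Phys. Rev. B*, 2003.

[3] D. Aldous. Asymptotic fringe distributions for general families of random trees. *Ann. Appl. Probab.*, 1991.

[4] J. Barbier, D. Panchenko. Strong replica symmetry in high-dimensional optimal Bayesian inference. *Comm. Math. Phys.*, 2022.

[5] Z. Chen, S. Dhara, A. Lonkar. Improved recovery of planted spanning trees and perfect matchings via noisy maximum likelihood. arXiv:2612.03335.

[6] A. Coja-Oghlan, F. Krzakala, W. Perkins, L. Zdeborová. Information-theoretic thresholds from the cavity method. *Adv. Math.*, 2018.

[7] J. Ding, Y. Wu, J. Xu, D. Yang. The planted matching problem: sharp threshold and infinite-order phase transition. *Probab. Theory Related Fields*, 2023.

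[8] T. Dominguez, J.-C. Mourrat. Mutual information for the sparse stochastic block model. arXiv:2209.04513.

[9] T. Dominguez, J.-C. Mourrat. Critical point representation of the mutual information in the sparse stochastic block model. arXiv:2406.15233.

[10] J. Gaudio, C. Sandon, J. Xu, D. Yang. "All-something-nothing" phase transitions in planted $k$-factor recovery. *COLT*, 2025.

[11] G. Grimmett. Random labelled trees and their branching networks. *J. Austral. Math. Soc.*, 1980.

[12] Z. Hou, J. Liu. Recovery thresholds for hidden weighted sparse graphs. arXiv:2606.14335.

[13] S. Kumar, A. Young, N. Macris, H. Pfister. Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels. *IEEE Trans. Inform. Theory*, 2014.

[14] L. Massoulié, L. Stephan, D. Towsley. Planting trees in graphs, and finding them back. *COLT*, 2019.

[15] M. Moharrami, C. Moore, J. Xu. The planted matching problem: phase transitions and exact results. *Ann. Appl. Probab.*, 2021.

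[16] M. Moharrami, C. Moore, J. Xu. The planted spanning tree problem. *COLT*, 2025. arXiv:2502.08790.

[17] A. Montanari. Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.*, 2008.

[18] G. Semerjian, G. Sicuro, L. Zdeborová. Recovery thresholds in the sparse planted matching problem. *Phys. Rev. E*, 2020.

## Appendix A. Properties of the Fixed-Point Equations

The maps $h$, $V$, $\Gamma$ and $\nu\mapsto\tilde\nu$ are weakly continuous. The last two preserve the closed order $\preceq$. If $\alpha'\preceq\alpha$ and $\beta'\preceq\beta$, then
$$
h(\alpha-\alpha',\beta-\beta')\ge0. \tag{5}
$$
Indeed, the left side is the mutual information of the $\alpha$- and $\beta$-observations given their degraded versions. The same inequality follows for $b$.

Changing the channel at one half-edge at a time gives, for $\alpha_z=\alpha+z(\alpha'-\alpha)$,
$$
\frac{d}{dz}V(\alpha_z)=\bar d\,h(\Gamma(\alpha_z),\alpha'-\alpha). \tag{6}
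$$
The second derivative is bounded uniformly, because the degree of a star has a finite second moment.

We need a version of (1) in which only a fraction $t$ of the half-edges is paired. Let $\mu$ be a nonnegative multiple of a channel, with mass $|\mu|\le1-t$, and put $u=1-t-|\mu|$. Define
$$
\Phi(\nu)=\Gamma(t\tilde\nu+\mu+u\bot),\qquad B(\nu;t,\mu)=V(t\tilde\nu+\mu+u\bot)-\tfrac{\bar dt}2\,b(\nu,\nu).
$$
Let $s(t,\mu)$ be the maximum of $B(\cdot\,;t,\mu)$ over the fixed points of $\Phi$. The next lemma uses the Bethe entropy as a potential, as is done in coding theory [13].

**Lemma 3.** *If $\Phi(\nu)\succeq\nu$ or $\Phi(\nu)\preceq\nu$, then $B(\nu;t,\mu)\le s(t,\mu)$.*

*Proof.* Put $\nu'=\Phi(\nu)$ and $\Delta=\nu'-\nu$. For $z\in[0,1]$, the channels $\Phi(\nu+z\Delta)$ and $\nu'$ are ordered in the same way as $\nu'$ and $\nu$. By (5) and (6), replacing $\nu$ by $\nu'$ changes the $V$ term by
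$$
\bar dt\int_0^1b(\Phi(\nu+z\Delta),\Delta)\,dz\ge\bar dt\,b(\nu',\Delta).
$$
Hence $B(\nu';t,\mu)-B(\nu;t,\mu)\ge\frac{\bar dt}{2}b(\Delta,\Delta)\ge0$. The iterates of $\Phi$ from $\nu$ are monotone, so they converge to a fixed point, and $B$ never decreases along them. ∎

Taking $\nu=\bot$ shows that fixed points exist. A fixed point also satisfies the hypothesis of Lemma 3 after $t$ is changed, after $\mu$ is increased, or after the weights are made more or less informative. In particular, $s(t,\mu)$ is Lipschitz in $t$.

## Appendix B. Partially Paired Systems

Let $N=\bar dn$. A *system* consists of $n$ independent stars and a list of *slots*. Each slot independently draws a color $a\sim p$. A half-edge is *open* if no slot occupies it.

- A *side slot* with channel $\eta$ occupies a uniform open half-edge of color $a$. It reports that half-edge and an $\eta$-observation of $a$. A *pin* is a side slot that reveals $a$.
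- An *edge slot* occupies uniform open half-edges of colors $a$ and $\bar a$. It reports both half-edges and a weight drawn from $\kappa_a$.

The order of the slots does not affect the joint law. The data $X$ consist of the labels and reports, which we call *items*, and we also write $X$ for the system. Let $\sigma$ be the collection of all colors, and let $S(X)=H(\sigma\mid X)$. A system with $k$ edge slots and side channels $\eta_i$ has parameters $t=2k/N$, $\mu=N^{-1}\sum_i\eta_i$ and $u=1-t-|\mu|$.

We always keep $u$ bounded away from $0$. With probability $1-n^{-\omega(1)}$, all degrees are at most $\log n$ and each color $a$ makes up a fraction $p(a)+o(1)$ of the open half-edges. We neglect the complementary event. Given $\sigma$ and $X$, a new side slot therefore chooses its half-edge uniformly up to a factor $1+o(1)$. Any one slot changes $S$ by $O(1)$.

**Switching.** Given the stars and the slot colors, the slots are placed uniformly. Suppose two such models can be coupled so that their stars and slot colors differ in $O(n^{0.9})$ places. Switchings then couple them so that $O(n^{0.9}\log n)$ items differ, and their entropies differ by $o(n)$. Indeed, the differing colors and half-edges can be described in $o(n)$ nats, and given this description the differing outputs are independent of the rest.

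**The cavity channel.** Add a side slot with the trivial channel. Let $\nu(X)$ be the channel from its color to $X$ and its half-edge $x$, and let $m_x$ be the resulting posterior. On average, $m_x$ is within $o(1)$ of the posterior of $\sigma_x$ given $X$. Put $e(X)=h(\nu(X),\bot)$.

Fix $\theta>0$, a system $X$ with $u\ge3\theta$, and $\delta<\theta/10$. Let $X_\ell$ be $X$ with $\ell$ further pins. The channels $\nu(X_\ell)$ increase with $\ell$. Hence all but a fraction $O(\sqrt\delta/\theta)$ of the values $\ell\le\theta N$ are *stable*, meaning that
$$
e(X_\ell)-e(X_{\ell+6\delta N})\le\sqrt\delta .
$$
We write $o_\delta(1)$ for errors that vanish as $n\to\infty$ and then $\delta\to0$, uniformly in $X$. The next lemma combines the pinning idea of [6, 17] with a concentration statement in the spirit of [4].

**Lemma 4.** *Let $\ell$ be stable, let $\nu=\nu(X_\ell)$, and let $X'$ be $X_\ell$ with at most $\delta N$ further slots.*

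*(a) $\nu(X')$ is within $o_\delta(1)$ of $\nu$.*

*(b) For fixed $r$, the joint posterior of the colors of $r$ uniform open half-edges of $X'$ is within $o_\delta(1)$ in law of $m_1\otimes\dots\otimes m_r$, where the $m_i$ are independent with law $\nu$.*

*(c) Adding to $X'$ a side slot with channel $\eta$ changes $S$ by $h(\nu,\eta-\bot)+o_\delta(1)$. Adding an edge slot changes $S$ by $b(\nu,\nu)-2h(\nu,\bot)+o_\delta(1)$.*

*Proof.* (a) From $6\delta N$ pins one can simulate any $2\delta N$ slots, except with exponentially small probability. To do so, draw the slot colors, use pins of those colors, and generate the outputs. So $\nu(X')$ lies between $\nu(X_\ell)$ and $\nu(X_{\ell+6\delta N})$, and Pinsker's inequality gives (a). The simulation also shows that
$$
\text{adding up to }\delta N\text{ slots to }X'\text{ lowers }e\text{ by at most }\sqrt\delta+o(1). \tag{7}
$$

(b) Add $r$ trivial slots, at half-edges $x_1,\dots,x_r$. Revealing all but one of their colors amounts to adding $r-1$ pins. By (7) and Pinsker's inequality, the joint posterior is close to $m_{x_1}\otimes\dots\otimes m_{x_r}$. It remains to show that the empirical measure $\hat\nu$ of the $m_x$ over open $x$ is concentrated.

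We first show that the log-density $\log f(X)$ of the data of any system is concentrated within $o(n)$. As reference measure, use counting measure for labels and half-edges, and for each output use its law when the color has law $p$.

The conditional density of a set $R$ of items, given the others, is at most $(\min p)^{-|R|}$. It is below $n^{-6|R|}$ with probability at most $n^{-3|R|}$, since the discrete part of each item takes at most $n^3$ values. A union bound over $R$ shows that $\log f$ is $7\log n$-Lipschitz in Hamming distance on a set of probability $1-o(1)$. Extend it to a Lipschitz function on all data. Now expose the stars and slots one at a time. Under a switching, each choice affects $O(\log n)$ items, so Azuma's inequality gives the claim.

Next add to $X'$ another $\delta N$ side slots with the binary channel $\mathbb P(1\mid a)=g(a)\in(0,1)$. Let $Z$ be minus the conditional log-density of their reports given $X'$. By the claim, $Z$ is within $o(n)$ of a constant.

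Compare the conditional law of these reports with the law $\mathbb Q$ under which the half-edges are sampled uniformly without replacement and the outputs are independent with means $\langle m_x,g\rangle$. By the chain rule and (7), the expected relative entropy is at most $\delta N(\sqrt\delta+o(1))$. So $Z$ differs from $-\log\mathbb Q(\text{reports})$ by $\delta N\,o_\delta(1)$ in $L^1$.

Under $\mathbb Q$, the latter quantity is a sum of three terms. The first is the log-number of choices of the half-edges, which is within $o(n)$ of a constant. The second is
$$
\delta N\int h_2(\langle m,g\rangle)\,\hat\nu(dm).
$$
The third is a sub-Gaussian error of variance $O(\delta N)$. By the entropy inequality, this error has $L^1$ norm $\delta N\,o_\delta(1)$ under the true law. Hence the integral is within $o_\delta(1)$ of a constant in probability.

Expanding around $g\equiv1/2$ shows that these integrals determine $\int\langle m,g'\rangle^{2i}d\hat\nu$ for all $g'$ and $i$. They therefore separate measures on the simplex. By compactness, $\hat\nu$ is concentrated near its mean, and (a) completes the proof of (b).

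(c) The position of a side slot carries $o(1)$ information. Its output lowers the entropy by $h(\nu(X'),\bot-\eta)$, so (a) applies.

For an edge slot, let $\kappa_a(w)$ denote densities with respect to the average of the two weight laws. Up to a factor $1+o(1)$, the likelihood of the report $(x,x',w)$ is proportional to $\mathbf 1\{\sigma_{x'}=\bar\sigma_x\}\kappa_{\sigma_x}(w)/p(\sigma_x)$. Let $\varphi(y)=y\log y$, and let $m$ be the joint posterior at two uniform open half-edges. The information in the report is
$$
\mathbb E\int\Big[\sum_am(a,\bar a)\,\varphi\Big(\frac{\kappa_a(w)}{p(a)}\Big)-\varphi\Big(\sum_am(a,\bar a)\frac{\kappa_a(w)}{p(a)}\Big)\Big]dw+o(1).
$$
The integral is continuous in $m$, so by (b) we may take $m=m_1\otimes m_2$. Bayes' rule then evaluates the expectation as $2h(\nu,\bot)-b(\nu,\nu)$. ∎

## Appendix C. Proof of Proposition 1

Let $S_n(t)$ be the entropy of the system with $\lfloor tN/2\rfloor$ edge slots and no side slots. We will prove that
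$$
S_n(t)/n\to s(t,0)\qquad\text{for }0<t<1. \tag{8}
$$

To see that this suffices, reveal $o(n)$ components of the forest model so that the remaining type counts match their limiting frequencies up to $O(1)$. This costs $o(n)$. Given the labels, $F$ and the coloring of the half-edges determine each other. Given the colors, the planted half-edges are paired uniformly. The unplanted edges can be coupled with a Poisson configuration model up to $O(n^{0.9})$ changes.

Show the observer only $\lfloor tN/2\rfloor$ uniformly chosen edges. By switching, the entropy is then $S_n(t)+o(n)$. The other edges carry $O((1-t)n)$ information, because they are independent of everything else given the colors of their half-edges. Letting $t\to1$ in (8) proves the proposition.

Below, $\bar S(X)$ is the average of $S(X_\ell)$ over $\ell\le\theta N$. Thus $\bar S=S+O(\theta n)$.

**Lower bound.** We use a minimum principle, modelled on comparison arguments for Hamilton–Jacobi equations (see [8]). Fix $\gamma,\theta>0$, and let $g(u)=C_1(4\theta-u)_+^2/\theta$ for a large constant $C_1$. Over all systems with $u\ge3\theta$, minimize
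$$
D(X)=\bar S(X)-n\,s(t,\mu)+\gamma k+Ng(u)
$$
to within $1/n$. We claim that the minimizer $X$ has $k=0$ when $n$ is large.

Suppose that $k\ge1$. Then $u>3.5\theta$, since otherwise removing an edge slot would lower $Ng(u)$ by more than it could raise the other terms. So we may either add a side slot or remove an edge slot.

Let $X^-$ be $X$ with one edge slot removed. Put $\nu_\ell=\nu(X^-_\ell)$, and let $\bar\nu$ be the average of these channels. They are totally ordered, so (5) gives
$$
\operatorname{avg}_\ell b(\nu_\ell,\nu_\ell)-b(\bar\nu,\bar\nu)=\tfrac12\operatorname{avg}_{\ell,\ell'}b(\nu_\ell-\nu_{\ell'},\nu_\ell-\nu_{\ell'})\ge0. \tag{9}
$$
Let $\nu$ be a fixed point attaining $s(t,\mu)$. By Lemma 3, after either move the new value of $s$ is at least the new value of $B(\nu;\cdot,\cdot)$, which we expand using (6). We compute the change in $\bar S$ by applying Lemma 4 to $X^-$. As $\delta$ is arbitrary, the errors averaged over $\ell$ are $o(1)$.

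Adding a side slot with channel $\eta$ gives, by minimality,
$$
0\le h(\bar\nu-\nu,\eta-\bot)-g'(u)+o(1). \tag{10}
$$
Removing an edge slot gives, using (9),
$$
0\le b(\nu,\nu)-b(\bar\nu,\bar\nu)+2h(\bar\nu-\nu,\bot)+2g'(u)-\gamma+o(1). \tag{11}
$$
Choose $\eta=\tilde\xi$ with $\xi=(\bar\nu+\nu)/2$. Then $2h(\bar\nu-\nu,\eta)=b(\bar\nu,\bar\nu)-b(\nu,\nu)$. Adding twice (10) to (11) yields $0\le-\gamma+o(1)$, a contradiction.

So $k=0$. By switching, we may then place the side slots without regard to color. The posterior factorizes over the stars, and $S(X)=nV(\mu+u\bot)+o(n)=n\,s(0,\mu)+o(n)$. Thus $D\ge-O(\theta n)-o(n)$ on all admissible systems. Apply this to the system defining $S_n(t)$, and let $\gamma,\theta\to0$. This gives $\liminf S_n(t)/n\ge s(t,0)$.

**Upper bound.** We follow the scheme of [2], adding $\delta n$ vertices at a time. Take $3\theta\le1-t$ and put $t'=t/(1+\delta)$. Let $X$ have $n$ stars and $\lfloor t'N/2\rfloor$ edge slots. Let $\ell$ be stable, and put $\nu=\nu(X_\ell)$.

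We first show that
$$
B(\nu;t',0)\le s(t,0)+o_\delta(1). \tag{12}
$$
Consider the system $X^+$ with $n+1$ stars that has $\lceil\log n\rceil$ more edge slots and $\lceil\log n\rceil$ more pins than $X_\ell$. Up to $o(1)$ in total variation, it can be built as follows.

- Each half-edge of the last star independently lies in an edge slot with probability $t'$, is pinned with probability $\ell/N$, and is otherwise open.
- The remaining slots form a system on the first $n$ stars.
- The edges of the last star are joined to uniform open half-edges of the complementary colors.

Indeed, the slots take up a fraction $t'+\ell/N+o(1)$ of each color, so the ratio of the two laws tends to $1$ in probability.

By symmetry, we may compute $\nu(X^+)$ with the trivial slot conditioned to lie on the last star. Lemma 4(b) then shows that $\nu(X^+)\succeq\Gamma(t'\tilde\nu+(1-t')\bot)$, up to $o_\delta(1)$. We may instead condition the slot to lie on another star, and reveal the colors of the last star. Lemma 4(a) then shows that $\nu(X^+)\preceq\nu$, up to $o_\delta(1)$. So every limit point of $\nu$ satisfies $\nu\succeq\Gamma(t\tilde\nu+(1-t)\bot)$. Lemma 3 gives (12).

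Now take the system with $(1+\delta)n$ stars, parameter $t$, and $(1+\delta)\ell$ pins. Call its last $\delta n$ stars *new*. Discard the slots that involve only new stars, which can only raise the entropy. By switching, the rest may be replaced by $X_\ell$ together with about $\delta t'N$ edges to the new stars, each new half-edge being used with probability $t'$.

By subadditivity and Lemma 4(b), the colors of the new stars have conditional entropy at most $\delta n[V(t'\tilde\nu+(1-t')\bot)+o_\delta(1)]$. Given these colors, their edges act as pins on the old stars. By switching and Lemma 4(c), the total entropy is at most
$$
S(X_\ell)+\delta n\big[V(t'\tilde\nu+(1-t')\bot)-\bar dt'\,h(\nu,\bot)+o_\delta(1)\big].
$$

On the other hand, the system with $n$ stars, parameter $t$ and $\ell$ pins is $X_\ell$ with $\delta t'N/2$ more edge slots. By Lemma 4(c), its entropy is
$$
S(X_\ell)+\delta n\big[\tfrac{\bar dt'}2\,b(\nu,\nu)-\bar dt'\,h(\nu,\bot)+o_\delta(1)\big].
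$$
The difference of the two entropies is at most $\delta n[B(\nu;t',0)+o_\delta(1)]$. For unstable $\ell$, the same comparison bounds it by $O(\delta n)$.

Averaging over $\ell$ and using (12), we obtain
$$
\bar S_{(1+\delta)n}(t)-\bar S_n(t)\le\delta n\,[s(t,0)+o_\delta(1)].
$$
Sum over geometric scales, and let $\delta\to0$ and then $\theta\to0$. This gives $\limsup S_n(t)/n\le s(t,0)$ and proves (8). ∎

## Appendix D. Proof of Theorem 3(2)

Let $M$ be a uniform labelled tree on $[n]$, rooted at vertex $1$. Let $N_k$ be the number of trees $M'$ with $|M'\setminus M|=k$ that are isomorphic to $M$ as rooted trees.

**Proposition 2 (Rigidity).** *There is an absolute constant $C_0$ such that $\mathbb EN_k\le n^{3/2}(C_0n)^k$ for all $k\ge1$.*

*Proof.* We attach to each $M'$ a pattern with at most $k$ components, and show that large patterns are exponentially unlikely to occur in $M$.

*Clusters.* Put $E^-=M\setminus M'$ and $E^+=M'\setminus M$. Call the endpoints of these edges *marks*; there are at most $4k$ of them. Choose a root-preserving isomorphism $\phi:M'\to M$ that moves as few vertices as possible.

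Let $\mathcal E$ and $\mathcal E'$ be the sets of edges of $M$ and $M'$ with a moved endpoint. An edge with two fixed endpoints lies in both trees or in neither. Hence $\mathcal E'=(\mathcal E\setminus E^-)\cup E^+$ and $\phi(\mathcal E')=\mathcal E$. Call the components of $\mathcal E$ *clusters*. The *top* of a cluster is its vertex closest to the root, and it is fixed by $\phi$.

Every cluster $K$ contains an edge of $E^-$. Otherwise $K\subset\mathcal E'$, and $\phi(K)$ is a connected subgraph of $\mathcal E$ containing the top of $K$. Then $\phi(K)=K$, and $K$ is also a component of $\mathcal E'$. Replacing $\phi$ by the identity on $K$ gives an isomorphism that moves fewer vertices, a contradiction. So there are $c\le k$ clusters.

*The pattern.* Let $A_0$ be the union of the paths in $M$ from the marks to the tops of their clusters. The forest $A_0'=(A_0\setminus E^-)\cup E^+$ has the same vertices and as many edges, so it has $c$ components. It therefore has exactly one in each component of $\mathcal E'$. Rooted at the tops, both $A_0$ and $A_0'$ have only marks as leaves.

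Put $A_1=\phi(A_0')$ and $A=A_0\cup A_1$. Then $A\subset M$ is a forest with $c$ components, rooted at the tops, and it has at most $8k$ leaves. Its number of vertices $v$ is at most $2|V(A_0)|$. The *pattern* is the unlabelled forest $A$ together with the marks, $E^-$, $E^+$, and the restriction of $\phi$ to $A_0$. An embedded pattern determines $M'$.

Order the components of $A$ and the children of each vertex. This counts each $M'$ exactly $c!\prod_xd_x!$ times, where $d_x$ is the number of children of $x$ in $A$. The ordered patterns are enumerated as follows.

- The contour word of $A$ has length $2v$ and at most $8k$ peaks, giving at most $\binom{2v}{\le16k}$ choices.
- The marks and the leaves of $A_1$ each have at most $\binom v{\le4k}$ choices. They determine $A_0$ and $A_1$.
- The sets $E^-$ and $E^+$ have at most $2^{4k}$ and $\binom{8k^2}{k}\le(8ek)^k$ choices.
- The isomorphism $A_0'\to A_1$ has at most $\prod_xd_x!$ choices.

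Use $\binom m{\le j}\le y^{-j}(1+y)^m$ with $y=1/200$. After dividing by the overcount, the patterns with given $v$ and $c$ have total weight at most $(C_2k)^ke^{v/50}/c!$, for an absolute constant $C_2$.

*Embeddings.* If $x\in V(A_0)$ is not a mark, then
$$
\deg_M(\phi x)=\deg_{M'}(x)=\deg_M(x). \tag{13}
$$
The non-top vertices of $A_0$ split into at most $4k$ paths, and no two adjacent vertices of $A_0$ are fixed. So at least $|V(A_0)|/2-7k$ of them are moved and unmarked. Among the corresponding pairs $\{x,\phi x\}$, we can greedily choose at least $v/12-3k$ disjoint ones.

Generate $M$ by letting each non-root vertex choose a uniform parent in $[n]$, and conditioning on obtaining a tree. This event has probability $1/n$. Before conditioning, a pattern has $(n)_v$ placements, and the edges of each are present with probability at most $n^{-(v-c)}$.

Given these edges, the numbers of further children are independent Poisson variables of mean $(n-1-v+c)/n$, conditioned on their sum. That conditioning event has probability at least $1/(3\sqrt n)$.

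If $v\le n/2$, the mean lies in $[1/2,1]$, so each disjoint pair satisfies (13) with probability at most $e^{-1/2}$. If $v>n/2$, then $(n)_v/n^v\le e^{-(v-1)/4}$. In either case, the expected number of embeddings satisfying (13) is at most $3n^{3/2}n^ce^{2k-v/24}$.

Finally, $\sum_ve^{v/50-v/24}<\infty$ and $\sum_{c\le k}n^c/c!\le(en/k)^k$. Summing over $v$ and $c$ proves the proposition. ∎

The uniform tree satisfies our assumptions in probability, with the Poisson$(1)$ Galton–Watson tree as its fringe distribution [3, 11]. Hence its conditional entropy per vertex, given the shape, converges to $s(\lambda)$ in probability.

Let $\beta_n=\int\sqrt{dP\,dQ_n}$. Then $n\beta_n^2\to4\lambda$ in the exponential model, and $n\beta_n^2=\lambda$ in the Bernoulli model. Reveal the shape of $M^*$ rooted at vertex $1$, which costs at most $\log n$ more than the unrooted shape.

A fixed competitor with $k$ unplanted edges is at least as likely as $M^*$ with probability at most $\beta_n^{2k}$. By Proposition 2, the maximum-likelihood copy misses at least $\varepsilon n$ edges with probability at most
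$$
n^{3/2}\sum_{k\ge\varepsilon n}(C_0n\beta_n^2)^k .
$$
This tends to $0$ for every $\varepsilon>0$ when $\lambda<1/(4C_0)$. The conditional entropy is then $o(n)$, as in the proof of Theorem 3(1). So $s(\lambda)=0$, and $\lambda_c\ge1/(4C_0)>0$.

For finiteness, note that $|\mathrm{Aut}(T_n)|\le n\prod_v\deg(v)!$. Hence $H(M^*)\ge n\log n-C_3n$, for a constant $C_3$ independent of $\lambda$. In both models,
$$
I(M^*;G)\le(n-1)\,\mathrm{KL}(P\,\|\,Q_n)\le n\log(n/\lambda)+o(n).
$$
Therefore $s(\lambda)\ge\log\lambda-C_3$, and $\lambda_c<\infty$. ∎
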